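\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Ad}{\mathbf A_F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathcal H_g}
\newcommand{\HHb}{\overline{\mathcal H}_g}
\newcommand{\MM}{\mathsf M}
\newcommand{\oF}{\overline F}
\newcommand{\ty}{\mathbf t}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
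\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{thm}[conj]{Theorem}
\newtheorem{lem}[conj]{Lemma}
\newtheorem{cor}[conj]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[conj]{Remark}
\newtheorem{mydef}[conj]{Definition}

\begin{document}

\title{The stacky Batyrev--Manin conjecture and hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field and let $g\geq 2$. We show that, outside a thin set, the number of hyperelliptic curves of genus $g$ over $F$ with exponential Faltings height at most $B$ is asymptotic to a positive multiple of $B^{4+6/g}$. This proves the stacky Batyrev--Manin conjecture for the stack of stable hyperelliptic curves and this height. For $g=2$ it counts principally polarized abelian surfaces. The upper bound uses the recent uniform Bombieri--Lang theorem.
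\end{abstract}

\maketitle

\section{Introduction}
\subsection{Batyrev--Manin conjecture and moduli stacks}
\subsubsection{}
Ellenberg, Satriano and Zureick-Brown \cite{ESZB} and Darda and Yasuda \cite{DY} extended the Batyrev--Manin conjecture to stacks. Let $\mathcal X$ be a smooth proper Deligne--Mumford stack over a number field $F$ whose coarse space is projective and geometrically rationally connected. In \cite{DY}, a height on the set $\mathcal X\langle F\rangle$ of isomorphism classes of $F$-points is attached to a line bundle together with a function on the twisted sectors. Such pairs form a space $\NS_{\orb}(\mathcal X)_\RR$, which contains a cone $\Eff_{\orb}(\mathcal X)$ and a canonical element $K_{\mathcal X,\orb}$. For a pair $L$, let $a(L)$ be the least $t$ for which $tL+K_{\mathcal X,\orb}$ lies in the cone, and let $b(L)$ be the codimension of the smallest face containing that point.

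\begin{conj}[\cite{DY}, in the form of {\cite[Conjecture 1.1]{DH}}]\label{conj}
Suppose that $\mathcal X\langle F\rangle$ is Zariski dense, and let $H$ be a height attached to $L\in\Eff_{\orb}(\mathcal X)$. Then, for some thin set $T$ and some $\mathfrak c>0$,
$$\#\{x\in\mathcal X\langle F\rangle-T\mid H(x)\leq B\}\sim \mathfrak cB^{a(L)}(\log B)^{b(L)-1}.$$
\end{conj}

\subsubsection{}
Darda and Han \cite{DH} proved the conjecture over $\QQ$ for the modular stacks $\mathcal X_0(N)$ of genus zero and the naive height, by computing $a$ and $b$ and comparing them with known counts. The naive height comes from the Hodge bundle, and its counterpart in higher genus is the Faltings height.

Elliptic curves over $\QQ$ were counted by Faltings height by Hortsch \cite{Hortsch}. There are also counts for toric stacks \cite{DYtoric}, for some Shimura curves \cite{GPSSY}, for odd genus two curves with a $3$-torsion point ordered by their coefficients \cite{LR}, and for binary forms ordered by Julia invariant \cite{BY}. We have found in the literature no asymptotic formula for the curves, or the hyperelliptic curves, of a genus $g\geq2$ over a number field ordered by Faltings height. The difficulty is that for $g\geq 2$ a curve of small height may have only large equations.

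\subsection{Results}
Fix $g\geq2$. Let $\HH$ be the stack of smooth hyperelliptic curves of genus $g$ over $F$ and let $\HHb$ be its closure in $\overline{\mathcal M}_g$, which is smooth \cite{Cor}. The quotient of a curve by its involution may be a conic without points.

Let $C\in\HH\langle F\rangle$ have Jacobian $J$. At a finite place $v$, the N\'eron model of $J$ gives a norm $\|\cdot\|_v$ on $\det H^0(C,\Omega^1)$. At an infinite place put $\|\omega\|_v=|\int_{J(\CC)}\omega\wedge\overline\omega|^{[F_v:\RR]/2}$. The \emph{Faltings height} is
$$H(C)=\prod_v\|\omega\|_v^{-1}\qquad(\omega\neq0).$$
It is computed over $F$ itself, so it distinguishes twists. In Section~\ref{sec:ab} we recall the corresponding element $L_{\Fal}\in\NS_{\orb}(\HHb)_\QQ$.

\begin{thm}\label{thm:main}
For every $g\geq2$ and every number field $F$, Conjecture~\ref{conj} holds for $\HHb$ and $L_{\Fal}$.
\end{thm}

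The Hodge metric has logarithmic singularities, whereas the metrics of \cite{DY} are continuous. The \emph{heights of Faltings type} of Definition~\ref{def:type} include both choices.

\begin{thm}\label{thm:count}
Let $H$ be the Faltings height, or any height of Faltings type. There is a proper closed substack $\mathcal Z\subset\HH$ with the following property. Let $T$ be the thin set of curves which lie in $\mathcal Z$ or have a rational Weierstrass point. Then
$$\#\{C\in\HH\langle F\rangle-T\mid H(C)\leq B\}\sim\mathfrak cB^{4+6/g},$$
where $\mathfrak c>0$ is given by the formula \eqref{eq:const}.
\end{thm}

\begin{thm}\label{thm:ab}
One has $a(L_{\Fal})=4+6/g$ and $b(L_{\Fal})=1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:count} and~\ref{thm:ab}]
Every height attached to $L_{\Fal}$ is of Faltings type (Section~\ref{subsec:element}). It remains to add the boundary points to $T$.
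\end{proof}

Genus two curves correspond bijectively to geometrically indecomposable principally polarized abelian surfaces. Hence:

\begin{cor}
Outside a thin subset of $\mathcal A_2\langle F\rangle$, the number of principally polarized abelian surfaces over $F$ with $H\leq B$ is asymptotic to $\mathfrak cB^7$.
\end{cor}

A thin set has to be removed here, since there are $\gg B^{10}$ products of elliptic curves. The upper bound in Theorem~\ref{thm:count} depends on the following result.

\begin{thm}[uniform Bombieri--Lang]\label{thm:BL}
Given $F$ and integers $N,D$, there is an integer $D'$ with the following property. If $Y\subset\PP^N_F$ is geometrically integral, of general type, of positive dimension and of degree at most $D$, then $Y(F)$ lies on a hypersurface of degree at most $D'$ which does not contain $Y$.
\end{thm}

\begin{rem}
The uniform Bombieri--Lang theorem is a recent result of Alp\"oge et al. We know it through its use by Ben-Porath \cite{BP}, and we have not checked its proof. By \cite{Abr,AV}, the form stated above already follows from the usual assertion that rational points on varieties of general type are not dense. A reader who prefers to regard that assertion as a conjecture should regard the upper bound in Theorem~\ref{thm:count} as conditional on it. It enters only through Lemma~\ref{lem:fibres}, and it makes $\mathcal Z$ ineffective. The lower bound with the constant $\mathfrak c$ and Theorem~\ref{thm:ab} are independent of it. We use neither $abc$ nor Vojta's conjecture.
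\end{rem}

\subsection{Strategy of proof of Theorem~\ref{thm:count}}
Put $\theta=(2g+3)/(4g+2)$. We split the minimal discriminant of a curve into its powerful part and a squarefree part of norm $X$. The \emph{type} of the curve records the powerful part, together with data at finitely many places. The central estimate, Theorem~\ref{thm:uniform}, says that the curves outside $T$ of a type of size $Q$ with $X\leq Y$ number $O(Y^\theta Q^\varepsilon)$.

When $Q$ is at most a small power of $Y$, this follows from an adelic form of Bhargava's averaging method \cite{Bha,BY}. In the remaining range we subtract a sum of many high powers of small integers from each invariant of the curve, and fix the results. We show that the varieties obtained in this way are of general type, and apply Theorem~\ref{thm:BL}. A local inequality, proved with Horikawa's canonical resolution \cite{Hor}, then allows us to sum over all types.

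Ben-Porath \cite{BP} derives upper bounds for counting problems from uniform Bombieri--Lang and Fujita invariants. For elliptic curves, Chan and Koymans \cite{CK} and Jeong, Oh and Park \cite{JOP} obtain asymptotics by discriminant and by conductor from $abc$ and from Vojta's conjecture, respectively.

\subsection{Organization}
Section~\ref{sec:prelim} treats binary forms, volume forms and measures. Section~\ref{sec:local} compares the Faltings height with the discriminant. Section~\ref{sec:type} proves the uniform estimate. Theorems~\ref{thm:count} and~\ref{thm:ab} are proved in Sections~\ref{sec:count} and~\ref{sec:ab}.

\subsection{Notation}
We put
$$n=2g+2,\qquad d=2n-2,\qquad\theta=\frac{n+1}{d},\qquad a=4+\frac6g=\frac{2(n+1)}g.$$
Note that $1/2<\theta<1$. Absolute values satisfy the product formula, and $\Ad$ is the ring of adeles. For finite $v$, the ring of integers of $F_v$ is $\OO_v$, a uniformizer is $\pi_v$, and the residue field has $q_v$ elements. For infinite $v$ we put $q_v=e$. The letters $c,\delta,\eta$ denote positive constants which may change from line to line. These and all implied constants may depend on $F$, $g$, the height and $\varepsilon$.

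\section{Preliminaries}\label{sec:prelim}
\subsection{Binary forms}
\subsubsection{}
Let $V$ be the space of binary forms of degree $n$, let $\Delta$ be the discriminant, and let $V^\circ=\{\Delta\neq0\}$. Let $V^{\nod}$ be the open subscheme of nonzero forms with at least $n-1$ distinct roots. Its complement has codimension two and lies in the singular locus of $\{\Delta=0\}$. The group
$$G=(\Gm\times\GL_2)/\{(s^{-g-1},s)\}$$
acts by $((\tau,\sigma)f)(x,z)=\tau^2f((x,z)\sigma)$, and the curves $y^2=f(x,z)$ identify $\HH$ with $[V^\circ/G]$ \cite{ArV}. The character $\chi(\tau,\sigma)=\tau^2(\det\sigma)^{g+1}$ satisfies $\det(\gamma\mid V)=\chi(\gamma)^{n+1}$.

Fix homogeneous generators $I_0=\Delta,I_1,\dots,I_r$ of $\ZZ[V]^{\SL_2}$, of degrees $d_0=d,d_1,\dots,d_r$. Then $I_j(\gamma f)=\chi(\gamma)^{d_j}I_j(f)$. In every characteristic, a nonzero form is a common zero of the $I_j$ exactly when it has a root of multiplicity greater than $n/2$ \cite{Ses}. Let $V^{\mathrm{ss}}$ be the complement of their zero set, let $W=\Spec F[V]^{\SL_2}$, and let $\MM$ be the coarse space of $\HH$.

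The element $\omega_f=\bigwedge_{i=0}^{g-1}x^i\,dx/y$ satisfies $\omega_{\gamma f}^2=\chi(\gamma)^{-g}\omega_f^2$. Hence $\Lambda=\Delta(f)^g\omega_f^{8g+4}$ is a section of $\lambda^{8g+4}$ on $\HH$, where $\lambda$ is the Hodge line bundle. By Cornalba and Harris \cite{CH}, it extends to $\HHb$ and vanishes on every boundary divisor.

\subsubsection{}
The classes in $H^1(F,G)$ correspond to the quaternion algebras $A$ with $(g+1)[A]=0$. For even $g$ only the split algebra occurs, and for odd $g$ one has $G\cong\Gm\times\PGL_2$. Let $(G_A,V_A)$ be the twist of $(G,V)$ by $A$. The curves whose conic belongs to $A$ are the $G_A(F)$-orbits on $V_A^\circ(F)$. The $I_j$, the character $\chi$ and the invariant volume forms descend to the twist.

Where $A$ splits, we identify $(G_A,V_A)$ with $(G,V)$, using a fixed maximal order at the finite places. At a finite place where $A$ ramifies, we split $A$ over the unramified quadratic extension $F_v'$ in such a way that Frobenius exchanges the standard vertex of the Bruhat--Tits tree with a neighbour. We then let $V_A(\OO_v)$ be the set of elements of $V_A(F_v)\subset V(F'_v)$ with integral coefficients. This lattice and its stabilizer in $G_A(F_v)$ have volume at least $q_v^{-c}$.

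\subsection{Log discrepancies}
By a \emph{valuation} of a function field over $\oF$ we mean a nonnegative multiple $\xi=m\ord_E$ of the order along a prime divisor on a smooth model. For a rational top form $\Psi$, or a formal root of a pluricanonical form, put $\ld_\xi(\Psi)=m(\ord_E\Psi+1)$. We use the following standard facts; see \cite{Kol}.
\begin{itemize}
\item Valuations restrict to valuations of subfields, and $\ld$ is unchanged by pullback to a finite extension.
\item A top form $d\log x_1\wedge\dots\wedge d\log x_N$ has $\ld_\xi\geq0$. For given $\xi$, any top form $\Psi$ is the product of such a form and a function of valuation $\ld_\xi(\Psi)$.
\item If $D$ is a $\QQ$-divisor on a smooth projective model and $\dv\Psi+D$ has simple normal crossings and coefficients $\geq-1$, then $\ld_\xi(\Psi)+\xi(D)\geq0$ for all $\xi$.
\end{itemize}

Dividing the volume form $df$ of $V$ by an invariant volume form of $\SL_2$ gives a top form $\Omega$ on $W$. Dividing the $G$-invariant form $\Delta^{-\theta}df$ by an invariant volume form $d\gamma$ of $G$ gives a root $\Omega_\MM$ of a pluricanonical form on $\MM$.

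\begin{lem}\label{lem:ld}
Let $\xi$ denote a nontrivial valuation.
\begin{enumerate}
\item On $\MM$ one has $\ld_\xi(\Omega_\MM)>0$.
\item On $W$ one has $\ld_\xi(\Omega)\geq\theta\xi(\Delta)$. If $\xi(\Delta)\geq0$, then $\ld_\xi(\Omega)>0$.
\item The pair $(V^{\mathrm{ss}},\theta\dv\Delta)$ is Kawamata log terminal.
\end{enumerate}
\end{lem}
\begin{proof}
Pass to the finite cover on which $f=s\prod(x-\alpha_iz)$. Up to a constant,
$$\Delta^{-\theta}df=\prod_{i<j}(\alpha_i-\alpha_j)^{-2/(n-1)}\,d\alpha_1\wedge\dots\wedge d\alpha_n\wedge\frac{ds}s.$$
Blowing up the diagonals gives a log resolution. The divisor on which $j$ roots collide has log discrepancy
$$j-1-\binom j2\frac2{n-1}=\frac{(j-1)(n-1-j)}{n-1},$$
which is positive for $2\leq j\leq n-2$. This proves (3). Fixing three of the roots gives the same numbers for the boundary divisors of $\overline M_{0,n}$, which proves (1).

Finally, $\Delta^{-\theta}\Omega$ pulls back to a constant multiple of $\Omega_\MM\wedge ds/s$ on $\overline M_{0,n}\times\PP^1$. Its log discrepancies are nonnegative, and they vanish only for the divisors $s=0$ and $s=\infty$. On these two divisors $\xi(\Delta)\neq0$. This proves (2).
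\end{proof}

\subsection{Measures}
Give $G_A(F_v)$ the measure $|d\gamma|_v$, multiplied by $(1-q_v^{-1})^{-1}$ if $v$ is finite. Then $G(\OO_v)$ has volume $1+O(q_v^{-2})$. For a function $\phi$ on $V_A^\circ(F_v)$, the orbital integral
$$\mathrm O(\phi)(f)=\int_{G_A(F_v)}\phi(\gamma f)\,d\gamma$$
is a function on the orbit space $\HH\langle F_v\rangle_A$. Define a measure $\nu_v$ on this space by
\begin{equation}\label{eq:nu}
\int_{V_A(F_v)}\phi\,|\Delta|_v^{-\theta}df=\int\mathrm O(\phi)\,d\nu_v.
\end{equation}

\begin{lem}\label{lem:mass}
The total mass of $\nu_v$ is bounded independently of $v$ and $A$.
\end{lem}
\begin{proof}
Above a general point of $\MM(F_v)$ there are at most $\#F_v^\times/F_v^{\times2}\ll1$ curves. So the mass is $\ll\int_{\MM(F_v)}|\Omega_\MM|_v$. On a fixed projective log resolution, all exponents of $\Omega_\MM$ exceed $-1$ by Lemma~\ref{lem:ld}. Hence the integral is finite. At the places of good reduction of the resolution, each residue disc contributes $O(q_v^{-\dim\MM})$.
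\end{proof}

For $\gamma\in G_A(\Ad)$ put $t(\gamma)=|\chi(\gamma)|^{-n-1}$. The image under $t$ of the measure of $G_A(\Ad)/G_A(F)$ is $\kappa_1\,dt/t$ for some $\kappa_1>0$. Let $\kappa_2$ be the covolume of $V_A(F)$ in $V_A(\Ad)$. Both constants are independent of $A$, since all forms of $\PGL_2$ have Tamagawa number $2$.

\section{The Faltings height}\label{sec:local}
For a curve $C$ with equation $f$ put
$$\ell_v(C)=\log\frac{\max_j|I_j(f)|_v^{d/d_j}}{|\Delta(f)|_v}\geq0.$$

\begin{mydef}\label{def:type}
A \emph{height of Faltings type} is obtained from the Faltings height by multiplying finitely many of the norms $\|\cdot\|_v$ by $e^{\beta_v}$, where $\beta_v$ is a continuous function on $\HH\langle F_v\rangle$ with $|\beta_v|\ll\log(2+\ell_v)$.
\end{mydef}

Fix such a height, and put $w_v(C)=\|\Lambda\|_v^{\theta/g}=|\Delta(f)|_v^\theta\|\omega_f\|_v^a$. Then
\begin{equation}\label{eq:height}
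H(C)^a=\prod_vw_v(C)^{-1}.
\end{equation}

By \cite[Theorem 3.1]{LLR}, the determinant of the N\'eron lattice is the determinant of the cohomology of the structure sheaf of any proper regular model. This implies that $w_v$ is continuous at finite places, as it is at infinite ones. Indeed, after an unramified extension, take an embedded resolution \cite{CJS} of the surface $y^2=f$ in the total space of $\OO(g+1)$ over $\PP^1_{\OO_v}$. For every sufficiently close equation the strict transform is again regular and lies in the same divisor class. So $\|\omega_f\|_v$ is locally constant for the N\'eron norm.

\subsection{Minimal equations}
For finite $v$, let $k_v(C)$ be the least value of $v(\Delta(f))$ over the equations $f\in V_A(\OO_v)$ of $C$. For infinite $v$, let $k_v(C)=\lfloor\ell_v(C)\rfloor$.

\begin{lem}\label{lem:models}
Let $v$ be finite.
\begin{enumerate}
\item One has $\ell_v\leq k_v\log q_v\leq\ell_v+c\log q_v$.
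\item Suppose that $C$ has an equation $f\in V^{\nod}(R)$ over an unramified extension $R$ of $\OO_v$. Then $A$ splits at $v$, and $C$ has an equation in $V^{\nod}(\OO_v)$ with the same $v(\Delta)$. The twist of $C$ by a uniformizer has no such equation.
\item If $f$ and $\gamma f$ lie in $V^{\nod}(\OO_v)$, where $\gamma\in G(F_v)$, then $\gamma\in G(\OO_v)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be the field generated over $F_v'$ by the Weierstrass points; for (2), enlarge it by an unramified extension. Consider the tree of $\PGL_2(K)$, with its metric normalized by $v$. For a vertex $x$, let $\varphi(x)$ be the valuation of the discriminant of a primitive form which has these roots in the coordinates belonging to $x$. Extend $\varphi$ affinely over the edges. In a direction containing $j$ roots its slope is $(n-1)(n-2j)$. So $\varphi$ is convex, the reduction at a minimizing vertex is semistable, and $\min\varphi=\ell_v/\log q_v$. This gives the first inequality in (1).

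The minimizers form a bounded convex set, whose centre is fixed by the Galois group. Consider a disc which is stable under $\operatorname{Gal}(K/F_v')$. After its radius is enlarged by the inverse of the absolute value of $[K:F'_v]$, it contains the mean of the conjugates of its centre. Hence our fixed point is at bounded distance from the tree of $F'_v$. Its projection to that tree is fixed by Frobenius. The projection therefore lies in the tree of $F_v$ if $A$ splits, and at distance $1/2$ from the standard vertex otherwise. In both cases $C$ has an equation over $F_v$ belonging to a vertex with $\varphi\leq\min\varphi+c$. After scaling by a square, the equation is integral and $v(\Delta)\leq\varphi+d$. This proves (1).

If $f\in V^{\nod}(R)$, then all slopes at its vertex are positive, so this vertex is the unique minimizer. It is fixed by the Galois group, so $A$ splits and the vertex is rational. The parity of the content of an equation at this vertex is determined by $C$, and twisting by a uniformizer changes it. This gives (2) and (3).
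\end{proof}

\subsection{Local situation}
If $v\nmid2$ and $f\in V^{\nod}(\OO_v)$, then $y^2=f$ is a stable model and $\omega_f$ generates the determinant of the N\'eron lattice. This applies whenever $v(\Delta(f))\leq1$. The next lemma treats all other curves.

\begin{lem}\label{lem:horikawa}
Let $R$ be a complete discrete valuation ring of characteristic zero, with valuation $v$ and algebraically closed residue field of characteristic different from $2$. Let $C$ be a hyperelliptic curve over its fraction field which has no integral equation with $v(\Delta)\leq1$. Then $v(\Lambda)\geq2g$ with respect to the N\'eron lattice.
\end{lem}
\begin{proof}
Choose an integral equation $f$ with $v(\Delta(f))$ minimal. Its content $v(f)$ is $0$ or $1$, so the divisor $B_0=\{f=0\}$ on $\PP^1_R$ is reduced. We apply the canonical resolution. At the $i$-th step, blow up a singular point $x_i$ of $B_{i-1}$, of multiplicity $2r_i+\epsilon_i$ with $\epsilon_i\in\{0,1\}$. Let $B_i$ be the pullback of $B_{i-1}$ minus $2r_i$ times the exceptional curve. Call $x_i$ even or odd according as $\epsilon_i=0$ or $1$.

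The final branch divisor is regular, and so is the corresponding double cover. This divisor is the disjoint union of $s=v(f)+\sum\epsilon_i$ vertical projective lines and the spectrum of the maximal order $\widetilde R$ of the algebra defined by $f$. Let $\mathfrak d$ be the valuation of the discriminant of $\widetilde R$.

For a blow-up $\sigma$ with exceptional curve $E$, the sheaf $R^1\sigma_*\OO(mE)$ has length $m(m-1)/2$. Taking $m=r_i$ computes the cohomology of the double cover and gives $v(\omega_f)=-\sum r_i(r_i-1)/2$. Taking $m=2r_i$ computes the cohomology of the branch divisor. It shows that $H^0(\OO_{B_0})$ has colength $\sum r_i(2r_i-1)-s$ in $\widetilde R$. The ring $H^0(\OO_{B_0})$ has discriminant $\Delta(f)$ \cite{Wood}, so $v(\Delta(f))=\mathfrak d+\sum2r_i(2r_i-1)-2s$. Therefore
\begin{equation}\label{eq:hor}
\frac{v(\Lambda)}g=\mathfrak d-2v(f)+\sum_i\Big(\frac{2r_i(g+1-r_i)}g-2\epsilon_i\Big).
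\end{equation}

Suppose that $x_i$ lies on $\PP^1_R$, say at $x=0$. Then $\pi^{-2r_i}f(\pi x,z)$ is an integral equation, where $\pi$ is a uniformizer, and passing to it changes $v(\Delta)$ by $d(g+1-2r_i)$. So $2r_i\leq g+1$. A point on the exceptional curve of any $x_i$ has multiplicity at most $2r_i+2\epsilon_i$. Hence $r_i+\epsilon_i$ does not increase along a chain of infinitely near points, and for all $i$
$$1\leq r_i\leq\lfloor(g+1)/2\rfloor+1\leq g.$$
Thus each term of the sum in \eqref{eq:hor} is nonnegative, and an even point contributes at least $2$.

If nothing is blown up, then $v(\Lambda)=g\,v(\Delta)\geq2g$. Otherwise there is an even point, because an odd point is always followed by a singular point. So the lemma holds unless $v(f)=1$ and there is exactly one even point.

In that case the points form a chain $x_1,\dots,x_l$ in which only $x_l$ is even. The divisor $B_{l-1}$ contains the whole reduced special fibre, and $x_l$ is its only singular point. If $l=1$, then after the blow-up the strict transform of the fibre meets the horizontal part with multiplicity $n-(2r_1-1)$. This is odd, hence nonzero, which is impossible. So $l\geq2$, and $x_l$ is a node of the fibre through which all horizontal branches pass. Every factor of $\widetilde R$ is then ramified. Hence $\mathfrak d\geq n/2\geq2$, and \eqref{eq:hor} is at least $2$.
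\end{proof}

\begin{lem}\label{lem:weights}
There are $\eta>0$ and a finite set $S$ of places, containing the infinite places and those above $2$, with the following properties.
\begin{enumerate}
\item If $v\notin S$ and $f\in V^{\nod}(\OO_v)$, then $\|\omega_f\|_v=1$. If $v\notin S$ and $k_v\leq1$, then $w_v=q_v^{-\theta k_v}$.
\item If $v\notin S$ and $k_v\geq2$, then $w_v\leq q_v^{-\max(2\theta,\eta k_v)}$.
\item If $v\in S$, then $w_v\ll q_v^{-\eta k_v}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ contain the places where the norm was altered. Then (1) has already been noted.

Choose a smooth projective variety which maps onto $\HHb$ and on which the $I_j$ define a morphism. On it the $\ell_v$ are Weil functions of an effective $\QQ$-divisor supported over the boundary. Let $\|\cdot\|_{v,\mathrm{st}}$ be the norm given by stable reduction. The functions $-\log\|\Lambda\|_{v,\mathrm{st}}$ are Weil functions of $\dv\Lambda$, up to $O(\log(2+\ell_v))$ at the infinite places \cite{Fal}. The divisor $\dv\Lambda$ contains the whole boundary, and the N\'eron norm is at most the stable norm. Hence
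$$-\log w_v\geq\eta\ell_v-c_v,$$
where $c_v=0$ for almost all $v$. Add the remaining places to $S$.

Now (3) follows from Lemma~\ref{lem:models}(1). In case (2), Lemmas~\ref{lem:models}(2) and~\ref{lem:horikawa} give $-\log w_v\geq2\theta\log q_v$. Consequently $k_v\log q_v\leq\ell_v+c\log q_v\ll-\log w_v$.
\end{proof}

\section{Curves of a given type}\label{sec:type}
\begin{mydef}
The \emph{type} of a curve $C$ is $\ty=(\Sigma,A,(k_v)_{v\in\Sigma})$, where $\Sigma=S\cup\{v\mid k_v\geq2\}$ and $A$ is the algebra of its conic. We put
$$Q(\ty)=\prod_{v\in\Sigma}q_v^{k_v+1},\qquad X(C)=\prod_{v\notin\Sigma}q_v^{k_v}.$$
\end{mydef}
By Lemma~\ref{lem:models}(2), the algebra $A$ splits outside $\Sigma$. Note also that $c^{\#\Sigma}\ll Q(\ty)^\varepsilon$. This section proves the following estimate.

\begin{thm}\label{thm:uniform}
For every $\varepsilon>0$ there is a proper closed substack $\mathcal Z\subset\HH$ such that, with $T$ as in Theorem~\ref{thm:count}, for all types $\ty$ and all $Y>0$,
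$$\#\{C\notin T\text{ of type }\ty\mid X(C)\leq Y\}\ll Y^\theta Q(\ty)^\varepsilon.$$
\end{thm}

\subsection{Small types}
For a function $\phi$ on $V_A(\Ad)$, put $\mathcal N_\phi(\gamma)=\sum_f\phi(\gamma f)$, where $f$ runs over the elements of $V_A^\circ(F)$ without a rational root.

\begin{lem}\label{lem:lattice}
Let $Q\geq1$ bound the norm of the discriminant of $A$, and let $\phi=\phi_\infty\phi_0$. Suppose that $\phi_\infty$ is the indicator function of a semialgebraic subset, of bounded complexity, of a fixed ball. Suppose that $0\leq\phi_0\leq Q$, that $\phi_0$ is supported on $\prod_{v\nmid\infty}V_A(\OO_v)$, and that it is periodic there modulo a positive integer at most $Q$. Then $\mathcal N_\phi(\gamma)\ll Q^ct(\gamma)$, and for $t_0\geq1$
$$\int_{G_A(\Ad)/G_A(F),\ t(\gamma)\leq t_0}\mathcal N_\phi(\gamma)\,d\gamma\ll t_0\int\phi+Q^ct_0^{1-\delta}.$$
\end{lem}
\begin{proof}
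Write $t=t(\gamma)$ and $N=(n+1)[F:\QQ]$. The vectors $\gamma_\infty f$, for $f\in V_A(F)$ with $\gamma_vf$ integral at all finite $v$, form a lattice of rank $N$. Its covolume lies between constant multiples of $Q^{-c}/t$ and $Q^c/t$. Let $m(\gamma)$ be its last successive minimum. If $m(\gamma)\ll Q^c$, we count the fundamental cells which meet the boundary of the region, one residue class at a time, and obtain
$$\mathcal N_\phi(\gamma)=\kappa_2^{-1}t\int\phi+O(Q^ct\,m(\gamma)).$$
It therefore suffices to prove two statements. First, $\mathcal N_\phi(\gamma)\neq0$ implies $m(\gamma)\ll Q^c$. Second, the mean of $\min(1,m(\gamma))$ for fixed $t$ is $\ll Q^ct^{-\delta}$.

Suppose that $A$ is split, and take $\gamma$ in a Siegel set. This has a parameter $s\gg1$, in which the measure is $\ll s^{-2}\,ds/s$. Up to a bounded distortion and commensurability of bounded index, the $i$-th coefficient in the lattice runs over $t^{-1/N}s^{2i-n}\OO_F$. So $m(\gamma)\asymp t^{-1/N}s^n$. A form without a rational root has nonzero last coefficient, which gives the first statement. Integrating over $s$ gives the second.

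Suppose that $A$ is not split. A nonzero $f\in V_A(F)$ has no rational root, so $I_j(f)\neq0$ for some $j$. The product formula for $I_j(f)$ shows that the first minimum of the lattice is $\gg t^{-1/N}$. Hence $\mathcal N_\phi(\gamma)\neq0$ implies $t\gg1$, and Minkowski's second theorem gives $m(\gamma)\ll Q^ct^{-1/N}$. Both statements follow.
\end{proof}

\begin{lem}\label{lem:small}
Let $Y\geq1$. The number of curves of type $\ty$ with $X(C)\leq Y$ and without a rational Weierstrass point is $\ll c^{\#\Sigma}Y^\theta+Q(\ty)^cY^{\theta-\delta}$.
\end{lem}
\begin{proof}
We choose a function $\phi=\prod\phi_v$. For $v\notin\Sigma$, let $\phi_v$ be the indicator function of $V(\OO_v)$.

For finite $v\in\Sigma$, let $\mathcal R_v=\{f\in V_A(\OO_v)\mid v(\Delta(f))=k_v\}$. Put $\phi_v=1/\mathrm O(1_{\mathcal R_v})$ on $\mathcal R_v$ and $\phi_v=0$ elsewhere. Then $\phi_v\leq q_v^c$, and $\mathrm O(\phi_v)=1$ on the curves of type $\ty$. By \eqref{eq:nu} and Lemma~\ref{lem:mass}, $\int\phi_v\ll q_v^{-\theta k_v}$. The action map $G\times V^\circ\to V^\circ\times V^\circ$ is finite. Hence, if $f$ and $\gamma f$ lie in $\mathcal R_v$, the matrix entries of $\gamma$ on $V$ have valuation at least $-c(k_v+1)$. It follows that $\phi_v$ is periodic modulo $\pi_v^{c(k_v+1)}$, for a larger $c$.

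For infinite $v$, let $\phi_v$ be the indicator function of
$$\Big\{f\ \Big|\ \|f\|\leq c,\quad\tfrac12\leq\max_j|I_j(f)|_v^{d/d_j}\leq2,\quad|\Delta(f)|_v\leq2q_v^{-k_v}\Big\}.$$
This set lies in a fixed compact subset of the semistable locus, on which $|\Delta|_v^{-\theta}$ is integrable by Lemma~\ref{lem:ld}(3). So again $\int\phi_v\ll q_v^{-\theta k_v}$. The vectors of least norm in their orbits under $\{|\chi|_v=1\}$ form a closed cone, on which the $I_j$ have no common nontrivial zero. Hence every curve has an equation of bounded norm with $\max_j|I_j|_v=1$. Therefore $\mathrm O(\phi_v)\gg1$ on the curves of type $\ty$.

Let $f$ be an equation of one of the curves being counted. Consider the $\gamma$ for which $\phi(\gamma f)\neq0$ and $\gamma_vf$ is a minimal equation at all $v\notin\Sigma$. They contribute $\gg1$ to $\int\phi(\gamma f)\,d\gamma$. By the product formula for $\Delta(f)$, they satisfy
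$$t(\gamma)=\prod_v|\Delta(\gamma_vf)|_v^{-\theta}\leq t_0:=c\Big(Y\prod_{v\in\Sigma}q_v^{k_v}\Big)^\theta.$$
Since automorphism groups have bounded order, the number of curves is $\ll\int_{t(\gamma)\leq t_0}\mathcal N_\phi$. Apply Lemma~\ref{lem:lattice} with $Q=Q(\ty)^c$.
\end{proof}

\subsection{A family of varieties of general type}
Let $\rho$ be a large integer. Put $\theta_0=\theta$ and $\theta_1=\dots=\theta_r=0$, and let
$$m_j=\lfloor(1-\theta_j)\rho\rfloor-2\geq2,\qquad\Phi_j(y_j)=y_{j1}^\rho+\dots+y_{jm_j}^\rho.$$
For $u\in\oF^\times$ and $b=(b_0,\dots,b_r)\in\oF^{r+1}$, let $\mathcal Y_{u,b}\subset W\times\prod_j\AAA^{m_j}$ be defined by
$$\Delta/u=\Phi_0(y_0)+b_0,\qquad I_j=\Phi_j(y_j)+b_j\quad(1\leq j\leq r).$$

\begin{lem}\label{lem:gentype}
For general $(u,b)$, the variety $\mathcal Y_{u,b}$ is integral and of general type.
\end{lem}
\begin{proof}
The projection to $W$ is flat, and its generic fibre is a product of smooth geometrically integral affine Fermat hypersurfaces. So $\mathcal Y_{u,b}$ is integral.

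Put $h_0=\Delta/u-b_0$ and $h_j=I_j-b_j$ for $j\geq1$, and write $x^\pm=\max(\pm x,0)$. Fix a smooth projective model of $W$ on which the $I_j$ are morphisms to $\PP^1$, and on which their polar divisors together with $\dv\Omega$ have simple normal crossings. By Bertini's theorem, for general $(u,b)$ the zero divisors of the $h_j$ are reduced and can be added without destroying this property. By Lemma~\ref{lem:ld}(2), the divisor $\dv\Omega+\theta\dv_\infty h_0-\sum_j\dv_0h_j$ has coefficients $\geq-1$. Thus every valuation $\xi$ satisfies
\begin{equation}\label{eq:bertini}
\ld_\xi(\Omega)\geq\sum_j\big(\xi(h_j)^+-\theta_j\xi(h_j)^-\big).
\end{equation}

On $\mathcal Y_{u,b}$ consider the top form $\Psi=\Omega\wedge\psi_0\wedge\dots\wedge\psi_r$, where
$$\psi_j=y_{ji}^{1-\rho}\bigwedge_{l\neq i}dy_{jl}=y_{ji}^{-\rho}\prod_ly_{jl}\cdot\bigwedge_{l\neq i}d\log y_{jl}.$$
Up to sign, $\Psi$ does not depend on the choice of the indices $i$. Let $\xi=\ord_E$ for a prime divisor $E$ on a smooth projective model of $\mathcal Y_{u,b}$. Put $e_j=\min_l\xi(y_{jl})$, and for each $j$ choose $i$ attaining this minimum. Writing $\Omega$ also in logarithmic form, we find
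\begin{equation}\label{eq:psi}
\ld_\xi(\Psi)\geq\ld_\xi(\Omega)-\sum_j(\rho-m_j)e_j\geq\sum_j\big(\xi(h_j)^+-\theta_j\xi(h_j)^--(\rho-m_j)e_j\big).
\end{equation}
Since $h_j=\Phi_j(y_j)$, we have $\xi(h_j)\geq\rho e_j$. So the $j$-th term on the right is at least $m_je_j$ if $e_j\geq0$, and at least $((1-\theta_j)\rho-m_j)|e_j|$ if $e_j<0$. In both cases it is at least $2|e_j|$. Hence $\Psi$ vanishes along $E$ whenever some $e_j\neq0$.

Suppose that all $e_j=0$. Then $\xi(\Delta)\geq0$. If $\xi$ is nontrivial on $W$, the first inequality of \eqref{eq:psi} and Lemma~\ref{lem:ld}(2) give $\ld_\xi(\Psi)>0$. If $\xi$ is trivial on $W$, it has a centre on the smooth affine generic fibre, where $\Psi$ is regular. In both cases the integer $\ord_E\Psi$ is nonnegative.

So $\Psi$ is a regular form which vanishes along every pole of every $y_{jl}$. For large $N$, the pluricanonical forms $\Psi^N$ and $y_{jl}\Psi^N$ are therefore regular. The $y_{jl}$ generate the function field, so these forms define a birational map.
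\end{proof}

\begin{lem}\label{lem:fibres}
Let $p:\mathcal Y\to\mathcal S$ be a dominant morphism of geometrically integral affine $F$-varieties whose general fibre is geometrically integral and of general type. There is a dense open set $U\subset\mathcal Y$ such that the fibres of $U(F)\to\mathcal S(F)$ have bounded cardinality.
\end{lem}
\begin{proof}
The fibres of $p$ have bounded degree in a fixed projective space. Apply Theorem~\ref{thm:BL} to a fibre, then to those components of the resulting hypersurface section which are of general type, and so on. The rational points of a component which is not geometrically irreducible lie in the intersection of its geometric components. In this way the rational points of each fibre are covered by boundedly many points and boundedly many positive-dimensional varieties of bounded degree which are not of general type.

All subvarieties of fibres of the latter kind lie in finitely many families with no member of general type. This follows from generic simultaneous resolution and the invariance of plurigenera. None of these families dominates $\mathcal Y$, because a variety of general type is not covered by positive-dimensional varieties which are not of general type. Let $U$ be the complement of the closure of their union.
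\end{proof}

\subsection{Large types}
Say that $x\in\OO_F$ has \emph{size at most $R$} if all its conjugates have absolute value at most $R^{1/[F:\QQ]}$. For $R\geq1$ there are $\asymp R$ such $x$. We write $s\cdot P$ for the action of $\Gm$ on $W$ with weights $d_j$.

\begin{lem}\label{lem:invariants}
For every $\varepsilon>0$ there is a proper closed $\Gm$-stable subset $Z\subset W$ with the following property. Let $u\in F^\times$ and $R,Y\geq1$. Consider the points $P\in W(F)-Z$ such that $I_1(P),\dots,I_r(P)$ are integers of size at most $R$ and $\Delta(P)/u$ is an integer of size at most $Y$. Their number is $\ll Y^\theta(RY)^\varepsilon$, uniformly in $u$.
\end{lem}
\begin{proof}
The varieties $\mathcal Y_{u,b}$ are the fibres of a morphism
$$p:W\times\Gm\times\prod_j\AAA^{m_j}\to\Gm\times\AAA^{r+1},\qquad(P,u,y)\mapsto(u,b).$$
Let $U$ be given by Lemmas~\ref{lem:gentype} and~\ref{lem:fibres}, and let $\Theta$ be a nonzero regular function which vanishes outside $U$. Let $Z$ be the set of $P$ such that $\Theta(s\cdot P,u,y)$ vanishes identically in $(s,u,y)$. It is closed, proper and $\Gm$-stable.

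Now fix $u$. For each $P\notin Z$ there are positive integers $s,s'\ll1$ such that $\Theta(s\cdot P,u/s',y)$ is a nonzero polynomial in $y$. It suffices to bound the number $N$ of our points $P$ with a given pair $(s,s')$.

Let the coordinates of $y_0$ run over the integers of size at most $cY^{1/\rho}$, and those of the other $y_j$ over the integers of size at most $cR^{1/\rho}$. If $c$ is large, then for each $P$ at least half of these $y$ give a point $(s\cdot P,u/s',y)$ of $U(F)$. Its image under $p$ is $(u/s',b)$, where $b_0$ is an integer of size $\ll Y$ and the other $b_j$ are integers of size $\ll R$. There are $\ll YR^r$ such images, and each has boundedly many preimages in $U(F)$. Hence
$$N\,Y^{m_0/\rho}R^{r(\rho-2)/\rho}\ll YR^r,$$
and so $N\ll Y^{\theta+3/\rho}R^{2r/\rho}$. Take $\rho$ large in terms of $\varepsilon$.
\end{proof}

\begin{lem}\label{lem:large}
For every $\varepsilon>0$ there is a proper closed substack $\mathcal Z\subset\HH$ such that, for $Y\geq1$, the number of curves $C\notin\mathcal Z$ of type $\ty$ with $X(C)\leq Y$ is $\ll Y^\theta(YQ(\ty))^\varepsilon$.
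\end{lem}
\begin{proof}
Let $\mathcal Z$ consist of the curves with extra automorphisms and those whose invariants lie in the set $Z$ of Lemma~\ref{lem:invariants}, taken with a smaller $\varepsilon$. Put $\mathfrak u=\prod\mathfrak p_v^{k_v}$, the product being over the finite $v\in\Sigma$. Choose $u\in F^\times$, with conjugates of comparable absolute value, such that $u\OO_F$ contains $\mathfrak u$ with bounded index.

Let $C$ have equation $f\in V_A(F)$, and let $P\in W(F)$ be the image of $f$. Comparing $f$ with the local minimal equations gives a fractional ideal $\mathfrak a$ such that
$$I_j(P)\in\mathfrak a^{d_j},\qquad\Delta(P)\OO_F=\mathfrak a^d\,\mathfrak u\prod_{v\notin\Sigma}\mathfrak p_v^{k_v}.$$
After replacing $P$ by $s\cdot P$ with $s\in F^\times$, we may assume that $\mathfrak a$ lies in a fixed finite set of integral ideals. Then $\Delta(P)/u$ is an integer of norm $\ll Y$. After a further scaling by a unit, it has size $\ll Y$. At the infinite places $|I_j(P)|_v^{d/d_j}\leq q_v^{k_v+1}|\Delta(P)|_v$. So the $I_j(P)$ are integers of size $\ll(YQ(\ty))^c$, and Lemma~\ref{lem:invariants} bounds the number of points $P$.

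Two of our curves which give the same $P$ are quadratic twists of each other. By Lemma~\ref{lem:models}(2) the twist is unramified outside $\Sigma$. There are $\ll2^{\#\Sigma}$ such twists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
There are no such curves if $Y<1$. Let $Y\geq1$, and let $c,\delta$ be as in Lemma~\ref{lem:small}. If $Q(\ty)^c\leq Y^\delta$, that lemma gives the claim. Otherwise $Y\leq Q(\ty)^{c/\delta}$, and we apply Lemma~\ref{lem:large} with $\varepsilon/(1+c/\delta)$ in place of $\varepsilon$.
\end{proof}

\section{The asymptotic formula}\label{sec:count}
\subsection{The constant}
We put
\begin{equation}\label{eq:const}
\mathfrak c=\frac{2\kappa_1}{\kappa_2}\sum_A\prod_v\int_{\HH\langle F_v\rangle_A}w_v\,d\nu_v,
\end{equation}
where $A$ runs over the quaternion algebras with $(g+1)[A]=0$. For even $g$ this is a single Euler product.

Every factor is positive and finite by Lemmas~\ref{lem:mass} and~\ref{lem:weights}. For $v\notin S$, the curves with $k_v\leq1$ contribute $1+O(q_v^{-2})$ when $A$ splits at $v$, by \eqref{eq:nu} and Lemma~\ref{lem:models}(3). They do not occur when $A$ ramifies at $v$. All other curves contribute $O(q_v^{-2\theta})$. Since $2\theta>1$, we have $0<\mathfrak c<\infty$.

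\subsection{Summing over types}
Fix $\varepsilon>0$ small in terms of $\eta$ and $2\theta-1$. Let $\mathcal Z$ and $T$ be given by Theorem~\ref{thm:uniform}.

\begin{lem}\label{lem:tail}
There are numbers $M(\ty)$ with $\sum_\ty M(\ty)<\infty$ such that, for all $B$, at most $M(\ty)B^a$ curves $C\notin T$ of type $\ty$ have $H(C)\leq B$.
\end{lem}
\begin{proof}
By \eqref{eq:height} and Lemma~\ref{lem:weights}(1), these curves satisfy $X(C)^\theta\leq B^a\prod_{v\in\Sigma}w_v(C)$. By Theorem~\ref{thm:uniform} and Lemma~\ref{lem:weights} we may take
$$M(\ty)=c\prod_{v\in S}q_v^{(\varepsilon-\eta)k_v}\prod_{v\in\Sigma-S}q_v^{\varepsilon(k_v+1)-\max(2\theta,\eta k_v)}.$$
At most $2^{\#\Sigma}$ algebras $A$ split outside $\Sigma$. Hence
$$\sum_\ty M(\ty)\ll\prod_{v\notin S}\Big(1+2\sum_{k\geq2}q_v^{\varepsilon(k+1)-\max(2\theta,\eta k)}\Big).$$
For small $\varepsilon$ the inner sum is $O(q_v^{-1-\delta})$, so the product converges.
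\end{proof}

\subsection{The main term}
Let $\Sigma\supset S$ be a finite set, and let $A$ split outside $\Sigma$. For $v\in\Sigma$, let $\psi_v$ be a continuous compactly supported function on $\HH\langle F_v\rangle_A$ with values in $[0,1]$. For $v\notin\Sigma$, let $\psi_v$ be the indicator function of the curves with an equation in $V^{\nod}(\OO_v)$. Put $\psi=\prod_v\psi_v$.

\begin{lem}\label{lem:mainterm}
With $C$ running over the curves whose conic belongs to $A$,
$$\lim_{B\to\infty}B^{-a}\sum_{C\notin T,\ H(C)\leq B}\psi(C)=\frac{2\kappa_1}{\kappa_2}\prod_v\int\psi_vw_v\,d\nu_v.$$
\end{lem}
\begin{proof}
For $v\in\Sigma$, properness of the action gives a continuous compactly supported $\phi_v\geq0$ on $V_A^\circ(F_v)$ with $\mathrm O(\phi_v)=\psi_v$. For $v\notin\Sigma$, let $\phi_v$ be the indicator function of $V^{\nod}(\OO_v)$ divided by the volume of $G(\OO_v)$. Then $\mathrm O(\phi_v)=\psi_v$ by Lemma~\ref{lem:models}(3).

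On the support of $\phi=\prod\phi_v$, the function $\Pi(f)=\prod_vw_v|\Delta(f)|_v^{-\theta}$ is continuous and bounded, and depends only on the places in $\Sigma$. If $f$ is an equation of $C$, then $H(C)^a=t(\gamma)/\Pi(\gamma f)$. The curves outside $T$ have two automorphisms, so the sum in the statement equals
$$2\int_{G_A(\Ad)/G_A(F)}\ \sum_{f}\phi(\gamma f)\,1_{t(\gamma)\leq B^a\Pi(\gamma f)}\,d\gamma,$$
where $f$ runs over the equations of curves outside $T$.

Substitute $\gamma=z\gamma'$, where $z$ is a positive real scalar at the infinite places with $t(z)=B^a$. For fixed $\gamma'$, the inner sum is a weighted count of lattice points in an expanding region. The conditions outside $\Sigma$ exclude a subscheme of codimension two, so Ekedahl's sieve applies \cite{Eke}, \cite[\S3]{BBL}. The equations of curves in $T$ have density zero, by Hilbert's irreducibility theorem. Hence, for all but countably many values of $t(\gamma')$, the inner sum divided by $B^a$ tends to
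$$\kappa_2^{-1}t(\gamma')\int_{\Pi\geq t(\gamma')}\phi.$$
By Lemma~\ref{lem:lattice}, applied to a majorant of a fixed dilate of $\phi$, this quotient is $\ll_\phi t(\gamma')$. It vanishes unless $t(\gamma')\ll_\phi1$. Dominated convergence therefore gives the limit $2\kappa_1\kappa_2^{-1}\int\phi\,\Pi$. By \eqref{eq:nu}, this is the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The set $T$ is thin, because marking a Weierstrass point gives an irreducible representable cover of $\HH$ of degree $n$. Let $N(B)$ be the counting function. Sum Lemma~\ref{lem:mainterm} over the algebras $A$ which split outside $\Sigma$, let the $\psi_v$ increase to $1$, and then let $\Sigma$ grow. This gives $\liminf N(B)/B^a\geq\mathfrak c$.

Conversely, let $\mathcal T$ be a finite set of types. The sets on which $k_v$ is bounded are relatively compact. So we can choose $\Sigma$ and the $\psi_v$ such that $\psi=1$ on all curves with type in $\mathcal T$. Lemmas~\ref{lem:tail} and~\ref{lem:mainterm} give
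$$\limsup N(B)/B^a\leq\mathfrak c+\sum_{\ty\notin\mathcal T}M(\ty),$$
and the last sum tends to $0$ as $\mathcal T$ grows.
\end{proof}

\section{The $a$- and $b$-invariants}\label{sec:ab}
\subsection{The element defining the Faltings height}\label{subsec:element}
Suppose that a curve acquires stable reduction over a tame extension. By Edixhoven \cite{Edi}, the difference between the valuations of $\omega$ for the N\'eron lattice and for the stable lattice is determined by the action of inertia on the Lie algebra of the special fibre. So it is a number $c_{\Fal}(y)\geq0$ which depends only on the associated sector $y$. We put $L_{\Fal}=(\lambda,c_{\Fal})$.

A height attached to $L_{\Fal}$ in \cite{DY} thus has the same local factors as the Faltings height at almost all places. At the other finite places the ratio is continuous and bounded above and below, because stable reduction is attained over an extension of bounded degree. At the infinite places its logarithm is $O(\log(2+\ell_v))$ by \cite{Fal}. So such a height is of Faltings type.

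\subsection{Orbifold pseudoeffective cone}
We recall the definitions from \cite{DY}; see also \cite[\S4.2]{DH}. A pair $(L,x)$ has degree $\deg h^*L+\sum_px(y_p)$ on a representable stacky curve $h:\mathcal C\to(\HHb)_{\oF}$. Here $p$ runs over the stacky points and $y_p$ is the sector at $p$. The cone $\Eff_{\orb}$ consists of the pairs which have nonnegative degree on the general member of every covering family. The canonical element is $K_{\orb}=(K_{\HHb},\age-1)$.

Let $D=\dv(\Lambda^{\theta/g}\Omega_\MM)$. It is a $\QQ$-divisor on $\HHb$ in the class $a\lambda+K_{\HHb}$. Let $\mathcal U=[V^{\nod}/G]$, an open substack of $\HHb$.

\begin{lem}\label{lem:adjoint}
The divisor $D$ is effective, and its components are exactly the boundary divisors which do not meet $\mathcal U$. If $h:\mathcal C\to(\HHb)_{\oF}$ meets $\HH$ and $p$ is a stacky point, then
$$\ord_ph^*D+a\,c_{\Fal}(y_p)+\age(y_p)\geq2\theta,$$
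where $\ord_p$ is normalized by a uniformizer of the coarse curve.
\end{lem}
\begin{proof}
On $V^{\nod}$ the section defining $D$ is $\omega_f^a\,df/d\gamma$, which has neither zeros nor poles. Let $E$ be a boundary divisor which does not meet $\mathcal U$. Lemma~\ref{lem:horikawa}, applied to a general arc transversal to $E$, gives $\ord_E\Lambda\geq2g$. Lemma~\ref{lem:ld}(1) gives $\ord_E\Omega_\MM>-1$. So $E$ has coefficient greater than $2\theta-1>0$ in $D$.

Now choose coordinates $x_i$ on an \'etale chart at $h(p)$ which diagonalize the action of the stabilizer of $p$. The arc at $p$ has $x_i\in s^{e_i}\oF[[s]]$, where $0\leq e_i<1$ and $\sum e_i=\age(y_p)$. Let $\xi$ be the monomial valuation with weights $e_i$. Since $D$ is effective, $\ord_ph^*D\geq\xi(D)$. By Lemma~\ref{lem:ld}(1),
$$\xi(\dv\Omega_\MM)+\age(y_p)=\ld_\xi(\Omega_\MM)\geq0.$$
A general arc in the sector $y_p$ meets $\dv\Lambda$ to order $\xi(\dv\Lambda)$. It defines a curve over $\oF((s))$ without stable reduction over that field. So Lemma~\ref{lem:horikawa} gives
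$$\xi(\dv\Lambda)+(8g+4)c_{\Fal}(y_p)\geq2g.$$
Multiply this by $\theta/g$ and add it to the previous inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Let $h$ be a general member of a covering family, and let $s(h)$ be its number of stacky points. Since $2\theta>1$, Lemma~\ref{lem:adjoint} gives
\begin{equation}\label{eq:cone}
\deg_h(aL_{\Fal}+K_{\orb})\geq\eta\big(\deg h^*D+s(h)\big).
\end{equation}

Let $\mathcal P\subset\NS_{\orb}(\HHb)_\RR$ be spanned by the twisted sectors and the components of $D$. It contains $aL_{\Fal}+K_{\orb}$. Its codimension is at most one, because the Picard group of $\mathcal U$ is the character group of $G$, which has rank one. Each of the generators of $\mathcal P$ has degree $O(\deg h^*D+s(h))$ on $h$. So \eqref{eq:cone} shows that a neighbourhood of $aL_{\Fal}+K_{\orb}$ in $\mathcal P$ lies in $\Eff_{\orb}(\HHb)$.

On the other hand, for general $f_0,f_1,f_2\in V$, the equation $y^2=s_0^2f_0+s_0s_1f_1+s_1^2f_2$ defines a morphism $\PP^1\to\mathcal U$. These morphisms form a covering family without stacky points. On it $\mathcal P$ has degree $0$ and $L_{\Fal}$ has degree $g>0$. Hence $\mathcal P$ is a supporting hyperplane of the cone, and it does not contain $L_{\Fal}$. It follows that $a(L_{\Fal})=a$, and that $aL_{\Fal}+K_{\orb}$ lies in the relative interior of a face of codimension one.
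\end{proof}

\end{document}
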